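\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HR}{\textsc{HopRange}}
\newcommand{\hop}{\operatorname{hop}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\far}{\operatorname{far}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\cost}{\operatorname{cost}}

\title{Approximation Schemes for the Bounded-Hop Range Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radio stations at arbitrary points of $\mathbb{R}^d$ must be given transmission ranges so that
every station reaches every other one in at most $h$ hops. A range $r$ costs $r^\alpha$, where
$\alpha\ge1$, and the total cost is to be minimized. In the plane, the best published approximation
ratio is $3+\epsilon$, and it requires both $\alpha=1$ and a constant $h$.

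We remove either requirement and bring the ratio down to $1+\epsilon$, in every fixed dimension.
For $\alpha=1$ we give a polynomial-time approximation scheme in which $h$ is part of the input.
For constant $h$ we give a polynomial-time approximation scheme for every $\alpha\ge1$.
Both schemes are deterministic and meet the hop bound exactly. For $d\ge3$ the two requirements
cannot be removed together unless $P=NP$, since the problem is known to be $APX$-hard when
$\alpha>1$ and $h$ is unrestricted.
\end{abstract}

\section{Introduction}

In an ad-hoc radio network, a message travels to its destination through intermediate stations.
Short transmission ranges save energy, but they force a message through many relays, and every
relay adds delay. One therefore looks for the cheapest ranges that keep the number of relays below
a given limit.

Let $S\subset\mathbb{R}^d$ be a set of $n\ge2$ stations. A \emph{range assignment}
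$\rho:S\to\mathbb{R}_{\ge0}$ has cost $\cost(\rho)=\sum_{v\in S}\rho(v)^\alpha$, for a fixed
$\alpha\ge1$. Its \emph{communication graph} $G_\rho$ has an arc from $u$ to $v$ whenever
$|uv|\le\rho(u)$. Given $1\le h\le n-1$, we call $\rho$ \emph{valid} if $G_\rho$ has a path of at
most $h$ arcs from every station to every other one. The \textsc{Bounded-Hop Range Assignment}
(\HR) problem asks for a valid assignment of minimum cost. It goes back to Kirousis et
al.~\cite{KKKP}.

For $h=n-1$, validity is just strong connectivity. This case is polynomial on a line~\cite{KKKP},
$NP$-hard in the plane for every $\alpha\ge1$, and $APX$-hard in $\mathbb{R}^3$ for every
$\alpha>1$~\cite{CPS,Fuchs}. It can be approximated within $1.85$ for every
$\alpha$~\cite{Calinescu}. For $\alpha=1$ the \emph{Hub} algorithm has ratio $1.5$~\cite{ACPRS},
and Carmi and Chaitman-Yerushalmi~\cite{CC} showed that a ratio slightly below $1.5$ is attainable.

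Much less is known when the hop bound is binding. On a line, Clementi et al.~\cite{CPFPS} gave a
$2$-approximation. Carmi, Chaitman-Yerushalmi and Trabelsi~\cite{CCT} improved it to $1.5$ for
$\alpha=1$, and gave an exact algorithm for constant $h$. In the plane, Clementi, Penna and
Silvestri~\cite{CPS} obtained a constant ratio for constant $h$ and well-spread stations. For
arbitrary positions, $\alpha=1$ and constant $h$, Kantor and Peleg~\cite{KP} obtained a ratio that
is exponential in $h$. It was reduced to $3+\epsilon$ in~\cite{CCT}, where a ratio of
$1.5+\epsilon$ is also obtained at the price of one extra hop. For arbitrary $h$, Calinescu, Kapoor
and Sarwat~\cite{CKS} lose logarithmic factors in both the cost and the number of hops. We know of
no published constant ratio in the plane when $h$ is part of the input, even for $\alpha=1$.

We show that for every fixed $d$ and $\epsilon>0$, a valid assignment of cost at most $1+\epsilon$
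times the optimum can be computed deterministically in polynomial time in each of two settings:
\begin{itemize}
\item $\alpha=1$, and $h$ is part of the input (Theorem~\ref{thm:linear});
\item $\alpha\ge1$ is arbitrary, and $h$ is a constant (Theorem~\ref{thm:constant}).
\end{itemize}
The first setting includes $h=n-1$, the problem approximated in~\cite{ACPRS,CC}. By the hardness
results above, it admits no polynomial-time exact algorithm for $d\ge2$, and for $d\ge3$ the scheme
extends to no $\alpha>1$, unless $P=NP$.

Several of our tools come from earlier work. The shifted dissection and the bottom-up patching of
crossings are due to Arora~\cite{Arora}. Dynamic programs over hop labels were used for
depth-bounded spanning trees by Althaus et al.~\cite{Althaus}, and, for constant depth in the
plane, by Laue and Matijevi\'c~\cite{LM} and by Fakcharoenphol and Wongwattanakij~\cite{FW}.
Collecting messages at stations of large range is the idea behind the \emph{Hub} algorithm and
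behind~\cite{CCT}. Section~\ref{sec:constant} uses the fact that a broadcast with constantly many
hops needs only large ranges~\cite{Ambuhl04,FL}, and it repairs badly cut stations in the spirit of
Cohen-Addad, Feldmann and Saulpic~\cite{CFS}. The main new step is Lemma~\ref{lem:anchor}. It
replaces the hop constraints on all pairs by one collecting forest and constantly many broadcast
trees, without losing a single hop. The proofs of the two theorems are self-contained.

\section{The Approximation Scheme}\label{sec:scheme}

Let $\gamma\le1/(4d)$ be a power of $1/2$ that is a sufficiently small constant multiple of
$\epsilon$. Constants hidden by $O(\cdot)$ depend only on $d$ and $\alpha$. As usual, we count an
arithmetic operation on distances and costs as one step.

Let $D$ be the diameter of $S$, let $\far(v)=\max_{u\in S}|vu|\ge D/2$, and let $B(v,r)$ be the set
of stations within distance $r$ of $v$. For a given assignment, $\hop(u,v)$ is the number of arcs
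on a shortest path from $u$ to $v$, and $\ecc(u)=\max_v\hop(u,v)$. A \emph{hub} is a station $v$
with $\rho(v)\ge\far(v)$. We write $\rho(X)=\sum_{v\in X}\rho(v)$. An \emph{$r$-net} of a set is a
maximal subset whose pairwise distances exceed $r$. For a set of diameter at most $R$, where
$R\ge r$, it has $O((R/r)^d)$ points.

We assume that the stations are distinct integer points in $[0,U)^d$, where $U=O(n^3/\gamma)$ is a
power of two. To achieve this, scale so that $D=n^3/\gamma$ and move each station by $O(n)$ to an
unoccupied integer point. Adding $O(n)$ to all ranges transfers a valid assignment between the two
instances, in either direction. This changes $\cost(\rho)^{1/\alpha}$ by $O(n^2)$, while every
valid assignment has a range of at least $D/n=n^2/\gamma$. So only a factor $1+O(\gamma)$ is lost.

\subsection{Our Approach}

The algorithm searches only for assignments whose validity has a proof of a simple form. Each
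station sends its messages along a single path, either to a hub or to one of a few
\emph{terminals}, and each terminal broadcasts along a tree.

Formally, a \emph{certificate} consists of an assignment $\rho$, a set $P\subseteq S$ of terminals,
an integer $e(b)\in\{1,\dots,h\}$ for each $b\in P$, and the following rooted forests. Each forest
spans $S$ and has integer labels, and every parent has a strictly smaller label than its children.
\begin{itemize}
\item The \emph{collecting forest} has labels $\lambda(v)\in\{1,\dots,h\}$. The range of every child
covers its parent. Every root $v$ is a hub, or is a terminal with $e(v)\le\lambda(v)$.
\item For each $b\in P$, the \emph{broadcast tree} $T_b$ is rooted at $b$ and has labels
$\mu_b(v)\in\{0,\dots,e(b)\}$. The range of every parent covers its children.
\end{itemize}
The tree $T_b$ shows that $\ecc(b)\le e(b)$. Induction on the labels then gives
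$\ecc(v)\le\lambda(v)\le h$ for all $v$. Thus the assignment of a certificate is valid.

Fix a \emph{shift} $\tau\in\{0,\dots,U-1\}^d$. For a power of two $\ell\le U$, a \emph{cell} of side
$\ell$ is a cube $\tau+\ell z+[0,\ell)^d$ with $z\in\mathbb{Z}^d$. The nonempty cells of sides
$1,2,\dots,U$ form the \emph{dissection}. It is a tree, to which we add $S$ as the root. (Cells of
side less than $1$ appear only in the analysis.) In a given forest, an \emph{inner parent} of a cell
$Q$ is a station in $Q$ with a child outside $Q$. An \emph{outer parent} of $Q$ is a station outside
$Q$ with a child in $Q$. A forest is \emph{$K$-thin} if each cell of the dissection has at most $K$
inner parents. A certificate has \emph{width} at most $K$ if $|P|\le K$ and each cell of the
dissection has at most $K$ inner and $K$ outer parents, counted over all the forests.

Dynamic programming finds a cheapest certificate of constant width. The work lies in showing that
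some such certificate is nearly optimal. We first reduce the number of terminals to a constant,
then make the forests thin, and finally bound the number of outer parents.

\subsection{The Algorithm}\label{sec:alg}

The algorithm has a parameter $K$. It tries every shift, every set $P$ of at most $K$ terminals and
every choice of the numbers $e(b)$, runs the following dynamic program for each, and returns the
cheapest assignment found.

A \emph{record} of a station $v$ specifies a range $r\in\{|vu|:u\in S\}$ and the labels
$\lambda(v)$ and $\mu_b(v)$, $b\in P$. It is \emph{supported} by a set $J$ of records if both of the
following hold.
\begin{enumerate}
\item Either $r\ge\far(v)$, or $v\in P$ and $e(v)\le\lambda(v)$, or $J$ has a record of a station $w$
with $\lambda(w)<\lambda(v)$ and $|vw|\le r$.
\item For each $b\in P\setminus\{v\}$, the set $J$ has a record of a station $w$ with
$\mu_b(w)<\mu_b(v)$ and with range at least $|vw|$.
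\end{enumerate}
There is an entry $T[Q,I,J]$ for each node $Q$ of the dissection, each set $I$ of at most $K$ records
of stations in $Q$, and each set $J$ of at most $K$ records of stations outside $Q$. A leaf $Q$
contains a single station. Its entry is the least $r^\alpha$ over the records $x$ of that station
that are supported by $J$ and satisfy $I\subseteq\{x\}$. If $Q$ has children $Q_1,\dots,Q_k$, then
\[
T[Q,I,J]=\min\Big\{\sum_{i=1}^kT[Q_i,I_i,J_i]\ :\ I\subseteq\bigcup_iI_i,\quad
J_i\subseteq J\cup\bigcup_{j\ne i}I_j\ \text{ for all } i\Big\}.
\]
A minimum over the empty set is $\infty$. The result is the assignment that attains
$T[S,\emptyset,\emptyset]$.

\paragraph*{Correctness.}
By induction, a finite entry $T[Q,I,J]$ provides one record for each station of $Q$. These records
include $I$, and each is supported by $J$ together with the others. At the root they define a
certificate, so the output is valid. Conversely, take a certificate of width at most $K$, and lower
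each range to the distance of the farthest station it covers. For each cell, let $I$ and $J$ be the
records of its inner and outer parents. An inner parent of $Q$ is an inner parent of some $Q_i$. An
outer parent of $Q_i$ is an outer parent of $Q$ or an inner parent of another $Q_j$. Hence these
sets are feasible in the recurrence.

\paragraph*{Complexity.}
There are $U^d$ shifts, $n^{O(K)}$ choices of terminals, $n^{O(K)}$ records and $O(n\log U)$ cells,
and a node has at most $2^d$ children. We obtain the following lemma.

\begin{lemma}\label{lem:dp}
The algorithm runs in time $(n/\gamma)^{O(K^2)}$. If some shift admits a certificate of width at most
$K$, the algorithm returns a valid assignment that costs no more than that certificate.
\end{lemma}

\subsection{Tools for Bounding the Approximation Ratio}\label{sec:tools}

The tools of this subsection apply to every $\alpha\ge1$ and every $h$. The first shows that it is
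enough to control inner parents.

\begin{lemma}\label{lem:outer}
Suppose that a certificate has at most $K$ terminals and that all its forests are $K$-thin. After
multiplying its ranges by $1+O(\gamma)$, there is a certificate of width $O(K^2\gamma^{-d})$.
\end{lemma}
\begin{proof}
We treat each forest separately, keep its labels, and process the cells in order of decreasing side.
For a cell $Q$ of side $\ell$, let $X$ be the set of stations in $Q$ whose parent is farther than
$\ell/\gamma$ from them. These parents lie outside $Q$.

In a broadcast tree, let $w$ have the smallest label among the parents of $X$, and make it the parent
of all of $X$. In the collecting forest, let $z$ be the station of $Q$ with the smallest label, with
ties broken by index. Members of $X$ with a larger label than $z$ become children of $z$. The
remaining members of $X$ have equal labels. Among them, take one that is nearest to its own parent
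$w$, and make $w$ the parent of them all. In both cases parents still have smaller labels than their
children.

While the cells of side $\ell$ are processed, the range that a station needs for this forest grows by
at most $\sqrt d\,\ell$, and it grows only if it exceeds $\ell/\gamma$. Summing the geometric series,
it grows in total by a factor of at most $1+2\sqrt d\,\gamma$.

The station $w$ becomes an inner parent of no new cell. Indeed, it already had a child in $Q$, and a
cell containing both $w$ and that child contains $Q$. The station $z$ can become an inner parent only
of cells inside $Q$, and it is the first station of each such cell by label and index. So the forest
stays $(K+1)$-thin.

Just after $Q$ is processed, every outer parent of $Q$ other than $w$ is within distance
$\ell/\gamma$ of $Q$. Later steps give $Q$ no new outer parent. An outer parent of $Q$ is an inner
parent of its own cell of side $\ell$, and $O(\gamma^{-d})$ such cells lie within distance
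$\ell/\gamma$ of $Q$. Summing over the at most $K+1$ forests proves the lemma.
\end{proof}

Let $\beta_k(s)=\max\{|sv|:\hop(s,v)\le k\}$. For a valid assignment, $\beta_0(s)=0$ and
$\beta_h(s)\ge D/2$. If $\beta_k(s)$ is small compared with a range available after $k$ hops, one
station can take over all the traffic of $s$.

\begin{lemma}\label{lem:jump}
Let $\rho$ be valid, let $k<h$, and let $u$ have the largest range among the stations within $k$ hops
of $s$. Then $\beta_{k+1}(s)\le\beta_k(s)+\rho(u)$. If $\beta_k(s)\le4\gamma\rho(u)$, then
$\ecc(u)\le h-k$ under the assignment $(1+8\gamma)\rho$.
\end{lemma}
\begin{proof}
The first claim is the triangle inequality. By it, all stations within $k+1$ hops of $s$ are within
distance $2\beta_k(s)+\rho(u)\le(1+8\gamma)\rho(u)$ of $u$. So $u$ reaches them in one hop, and every
other station is at most $h-k-1$ hops away from one of them.
\end{proof}

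\paragraph*{Anchored assignments.}
An assignment $\rho$ is \emph{anchored at $P$} if $G_\rho$ contains, for each $b\in P$, a spanning
tree $T_b$ directed away from $b$ and of depth $e(b)\le h$, such that for every station $s$
\[
\lambda_0(s):=\min\big(\{\hop(s,u)+1:u\text{ is a hub}\}\cup\{\hop(s,b)+e(b):b\in P\}\big)\le h .
\]
Labeled by depth, the $T_b$ are broadcast trees. We get a collecting forest with labels $\lambda_0$ as
follows. Its roots are the hubs and the terminals $b$ with $e(b)=\lambda_0(b)$. Every other station
$v$ covers a station of smaller label. Let its parent $p_0(v)$ be the \emph{nearest} station of
smaller label, and put $R(v)=|vp_0(v)|$. For a hub $v$ put $R(v)=\far(v)$. Thus $R(v)$ is defined for
every non-terminal, and $R(v)\le\rho(v)$.

\paragraph*{Leader edges and promotions.}
We shall modify this forest. Its current labels are denoted by $\lambda$; they start at $\lambda_0$
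and only decrease. The \emph{leader} of a set of stations is its member of smallest $\lambda_0$, with
ties broken by index, so leaders never change. A \emph{fixed cube} of side $\ell$ is a cube
$\ell z+[0,\ell)^d$, where $z\in\mathbb{Z}^d$ and $\ell$ is any power of two. It does not depend on the
shift. For a non-terminal $w$, let $\rank(w)$ be the supremum of the powers of two $\ell$ such that $w$
leads a fixed cube of side $\gamma\ell$. Terminals have rank $\infty$. A leader of a cube also leads
every smaller cube that contains it. Hence, for powers of two $\ell$ and $\eta\le1$,
\begin{equation}\label{eq:rank}
\text{a set of diameter $O(\ell)$ has at most $|P|+O((\gamma\eta)^{-d})$ stations of rank at least $\eta\ell$.}
\end{equation}

Suppose that $\lambda_0(w)<\lambda(v)$ and $x\ge|vw|$, and let $\hat x$ be the least power of two that
is at least $x$. To \emph{link $v$ toward $w$ with parameter $x$} is to replace the parent of $v$ by the
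leader $w'$ of the fixed cube of side $\gamma\hat x$ containing $w$. The new edge is called a
\emph{leader edge}. It satisfies
\begin{equation}\label{eq:leader}
\lambda_0(w')<\lambda(v),\qquad \rank(w')\ge x,\qquad |vw'|\le|vw|+2\sqrt d\,\gamma x\le2x\le2\rank(w').
\end{equation}
The \emph{initial forest} is obtained by linking every non-root $v$ toward $p_0(v)$ with parameter
$R(v)$. It does not depend on the shift, and the ranges $(1+O(\gamma))\rho$ suffice for it.

To \emph{promote} a station $z$ to a non-terminal $u$, with parameter $x\ge0$, do nothing if
$\lambda(z)\le\lambda_0(u)$. Otherwise set $\lambda(z)=\lambda_0(u)$. If $u$ is a hub of $\rho$, make $z$
a root and a hub. If it is not, link $z$ toward $p_0(u)$ with parameter $\max\{x,|zp_0(u)|\}$. The result
is again a collecting forest, provided that $z$ is given range
\begin{equation}\label{eq:promote}
2\max\{x,\ |zu|+R(u)\}.
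\end{equation}

\section{The \HR\ Problem with $\alpha=1$ and Arbitrary $h$}\label{sec:linear}

In this section $\alpha=1$, and \emph{bounded} means bounded by a function of $d$ and $\gamma$. We write
$W=\cost(\rho)$ for the cost of the assignment under discussion.

\subsection{Reducing the Number of Terminals}

Given $a>0$, consider a grid of cubes of diameter $a$, which we call \emph{boxes}. A station $v$ is a
\emph{gate} if the Euclidean ball of radius $\rho(v)$ around $v$ is not contained in its box. For a
randomly translated grid this has probability at most $2d^{3/2}\rho(v)/a$. So some translate has
$O(W/a)$ gates, and we call these the \emph{$a$-gates}. A path stays in the box where it starts up to
and including its first gate. In particular, a path from $s$ that leaves $B(s,a)$ meets an $a$-gate
before it does so, and its first $a$-gate lies in $B(s,a)$.

For a valid assignment and $r<D/2$, let $\sigma_r(s)$ be the largest $k$ with $\beta_k(s)\le r$. Then
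$\sigma_r(s)<h$, and some path of $\sigma_r(s)+1$ hops from $s$ leaves $B(s,r)$. Let
\[
\varphi_r(s)=\max_{t\in S}\ \min_{v\in B(s,r)}\hop(v,t).
\]
The first $\sigma_r(s)$ hops of any path from $s$ stay in $B(s,r)$. Therefore
\begin{equation}\label{eq:phi}
\varphi_r(s)\le h-\sigma_r(s),\qquad\text{and a station that covers $B(s,r)$ has eccentricity at most
$\varphi_r(s)+1$.}
\end{equation}

Covering $B(s,r)$ for every $s$ would be too expensive. The next lemma lets the stations share a few
such balls, which they meet on their way out.

\begin{lemma}\label{lem:check}
For every $\xi\in(0,1)$ there is $C>1$ with the following property. Let $\rho$ be valid, let
$Y\subseteq S$, and let $0<Cr<D/2$. There is a set $X$ of $O(W/r)$ stations such that every $s\in Y$
reaches $X$ within $\sigma_{Cr}(s)$ hops. Moreover, at an extra cost of $O(\xi W)$, each member of $X$
can be made to cover $B(y,r)$ for some $y\in Y$.
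\end{lemma}
\begin{proof}
Assume $Y\ne\emptyset$. Let $L=\exp(1/\xi)$ and $C=L/\xi$, and let $f(v)$ be the distance from $v$ to $Y$.
For $x\in[r,Lr]$ put $X_1=\{v:f(v)\le x<f(v)+\rho(v)\}$. If $x$ is drawn with density $\xi/x$, the
expectation of $x|X_1|$ is at most $\xi W$. Fix $x$ with $x|X_1|\le\xi W$. Let $X_2$ consist of the
$Cr$-gates $v$ with $f(v)\le x$, so that $x|X_2|=O(\xi W)$. Take $X=X_1\cup X_2$ and raise its ranges to at
least $2x$. This gives the size, the cost and the covering property.

For $s\in Y$, follow a path of $\sigma_{Cr}(s)+1$ hops that leaves $B(s,Cr)$. It meets a gate within
$\sigma_{Cr}(s)$ hops. As long as it avoids $X_1$, its stations satisfy $f\le x$. So either it meets $X_1$
before that gate, or the gate belongs to $X_2$.
\end{proof}

Sharing will cost some hops, and the following lemma wins them back. It is essential that $m$ does not
depend on $|P|$.

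\begin{lemma}\label{lem:speed}
There is a bounded integer $m\ge2$ with the following property. For every valid $\rho$ and nonempty
$P\subseteq S$, the ranges can be raised at an extra cost of $O(\gamma W)$ so that the new hop distances
satisfy
\[
\hop'(b,t)\le(1-1/m)\hop(b,t)+O(|P|)\qquad\text{for all $b\in P$ and $t\in S$.}
\]
\end{lemma}
\begin{proof}
Let $a=W/|P|$, and let $Z$ consist of $P$ and the $a$-gates, so that $|Z|=O(|P|)$. Add $\gamma a$ to every
range in $Z$. Call $z\in Z$ \emph{wide} if $\rho(z)\ge a/\gamma$, and add a further $a$ to its range. These
changes cost $O(\gamma W)$.

An \emph{entry} of a box is a member $z$ of $Z$ that is not wide and whose ball of radius $\rho(z)$ meets
the box. Each $z$ is an entry of $O(\gamma^{-d})$ boxes. Call a box \emph{crowded} if it has more than
$g=\gamma^{-2d-1}$ entries. There are $O(\gamma^{d+1}|Z|)$ crowded boxes. In each of them, raise the ranges
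of a $\gamma a$-net of its stations to at least $a$. This costs $O(\gamma|Z|a)=O(\gamma W)$.

Put $m=g/\gamma$. For each box $Q$ that is not crowded and each entry $z$ of $Q$, take a breadth-first tree
from $z$ in the subgraph of $G_\rho$ induced by $z$ and the stations of $Q$. Split its non-root vertices
into $m$ classes by depth modulo $m$. One class has total range at most $\rho(S\cap Q)/m$. For each $v$ in
this class, add $\rho(v)$ to the range of its parent, so that $v$ can be skipped. A vertex at depth $k$ is
now reached from $z$ within $k-\lfloor(k-1)/m\rfloor\le(1-1/m)k+1$ hops. The total cost is at most
$gW/m=\gamma W$.

Cut a shortest path from $b$ to $t$ at its vertices in $Z$. This yields at most $|Z|$ pieces
$z,v_1,\dots,v_k$, where $z\in Z$ and $v_1,\dots,v_k$ lie in one box $Q$. If $z$ is wide, it now covers
$v_k$. If $Q$ is crowded, $z$ covers a net point near $v_1$, which covers $v_k$. Otherwise we use the tree
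of $z$ in $Q$. In every case the piece is replaced by at most $(1-1/m)k+2$ hops.
\end{proof}

\begin{lemma}\label{lem:anchor}
Every valid assignment can be raised, at an extra cost of $O(\gamma W)$, to an assignment that is anchored
at a set of bounded size.
\end{lemma}
\begin{proof}
We shall use breadth-first trees, so $e(b)=\ecc(b)$. It suffices to ensure that each station $s$ has a hub
or terminal $b$ with $\hop(s,b)+\ecc(b)\le h$. Put $r_0=\gamma D$.

\medskip\noindent\textbf{Case 1: $W>\gamma^{-2d-1}D$.}
Multiply all ranges by $1+8\gamma$, add $\gamma r_0$ to the range of every $r_0$-gate, and turn a
$\gamma r_0$-net of $S$ into hubs. This costs $O(\gamma W+\gamma^{-2d}D)=O(\gamma W)$. Consider a station $s$
under the original ranges. If $\beta_{h-1}(s)>r_0$, then $s$ reaches a gate within $h-2$ hops, and that gate
now covers a hub. Otherwise, the largest range within $h-1$ hops of $s$ is at least $D/2-r_0\ge D/4$, and by
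Lemma~\ref{lem:jump} its station is now a hub. So we may take $P=\emptyset$.

\medskip
Assume from now on that $W\le\gamma^{-2d-1}D$. Let $F=\min_s(h-\sigma_{r_0}(s))\ge1$, attained at a station
$c$. Raise $\rho(c)$ to at least $r_0$, which costs at most $\gamma W$ because $W\ge D$. Keep the name $\rho$
for the result. Raising a range cannot increase $\sigma_r$, so by~\eqref{eq:phi},
\begin{equation}\label{eq:F}
\ecc(c)\le F+1,\qquad h-\sigma_r(s)\ge F\quad\text{for all $s\in S$ and $r\le r_0$.}
\end{equation}
We compare $F$ with a bounded integer $F_0$, which is determined in Case~2.

\medskip\noindent\textbf{Case 2: $F\ge F_0$.}
Take $m$ from Lemma~\ref{lem:speed}, and put $M=4m+2$ and $q=8mM$. Take $C$ from Lemma~\ref{lem:check} for
$\xi=\gamma/q^2$, and put $r_i=r_0/C^i$. For $0\le i<q$ and $1\le j\le q$, apply Lemma~\ref{lem:check} to
$\rho$ with $r=r_{i+1}$ and
\[
Y_{ij}=\{y:\varphi_{r_{i+1}}(y)\le E_j\},\qquad\text{where } E_j=jF/(8m).
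\]
Let $X_{ij}$ be the resulting set. Make all $q^2$ enlargements, at a total cost of $O(\gamma W)$.
By~\eqref{eq:phi}, every member of $X_{ij}$ now has eccentricity at most $E_j+1$.

Let $P$ consist of $c$, the sets $X_{ij}$ and the $r_q$-gates of $\rho$. Its size is bounded, because $W/r_q$
is. Apply Lemma~\ref{lem:speed} to the enlarged assignment and $P$. The additive term in that lemma is at most
a bounded integer $A$ that does not depend on $F$. We set $F_0=2m(A+1)$. Below, primes refer to the final
assignment, and unprimed quantities refer to $\rho$.

Fix a station $s$ and put $\psi_i=\max\{F,\varphi_{r_i}(s)\}$. This sequence is non-decreasing, and
$\psi_i\le h-\sigma_{r_i}(s)$ by~\eqref{eq:phi} and~\eqref{eq:F}.

Suppose first that $\psi_q>MF$. Every $v\in B(s,r_q)$ satisfies $MF<\ecc(v)\le\hop(v,c)+F+1$, and hence
$\hop(v,c)\ge4mF$. So a shortest path from $s$ to $c$ leaves $B(s,r_q)$, and its first $r_q$-gate $z$ has
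$\hop(z,c)\ge4mF$. Since $z\in P$,
\[
\hop'(s,c)\le\hop(s,z)+(1-1/m)\hop(z,c)+A\le h-4F+A\le h-\ecc'(c).
\]

Suppose now that $\psi_q\le MF=E_q$. Then $\psi_{i+1}\le\psi_i+F/(8m)$ for some $i<q$. Let $j$ be the least
index with $E_j\ge\psi_{i+1}$. Then $s\in Y_{ij}$ and $F\le E_j\le\psi_i+F/(4m)$. The station $s$ reaches some
$b\in X_{ij}$ within $\sigma_{r_i}(s)\le h-\psi_i$ hops, and
\[
\ecc'(b)\le(1-1/m)(E_j+1)+A\le\psi_i+\frac F{4m}-\frac Fm+1+A\le\psi_i .
\]

\medskip\noindent\textbf{Case 3: $F<F_0$.}
Here $\ecc(c)\le F_0$, so it is enough for a station to reach $c$ within $h-F_0$ hops. Put
$L=3(F_0+2)\gamma^{-d-2}$, and consider the intervals $(r_0L^{-i-1},r_0L^{-i})$ for $0\le i<L/\gamma$. For one
of them, say $(\delta,\Delta)$, the ranges lying in it sum to $O(\gamma W/L)$. Raise these ranges to $\Delta$,
at cost $O(\gamma W)$, and again call the result $\rho$. Every station is now \emph{small}, with range at most
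$\delta$, or \emph{big}, with range at least $\Delta=L\delta$. Let $P$ be the set of big stations. It contains
$c$, and its size $O(W/\Delta)$ is bounded.

Put $a=(F_0+1)\delta/\gamma$. By the choice of $L$,
\[
\gamma^{-d}a\le\gamma\Delta\qquad\text{and}\qquad\gamma\Delta-a\ge(F_0+2)\delta .
\]
Multiply all ranges by $1+8\gamma$ and add $\gamma a$ to the range of every $a$-gate. For each big station $u$,
raise the ranges of a $\gamma a$-net of $B(u,3a)$ to at least $3a$. The last change costs
$O(\gamma^{-d}a)=O(\gamma\Delta)$ per big station, so the total is $O(\gamma W)$.

Fix $s$, and let $k$ be the least number of hops from $s$ to a big station under $\rho$. If
$\beta_k(s)\le\gamma\Delta$, then $k<h$. Lemma~\ref{lem:jump} then gives a big station, $k$ hops from $s$,
whose new eccentricity is at most $h-k$, and we are done.

So let $\beta_k(s)>\gamma\Delta$. Take a shortest path $\pi$ from $s$ to $c$ in $G_\rho$. Let $u$ be its first
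big station, reached after $j\ge k$ hops. We show how to reach $u$ within $j-F_0$ hops.
\begin{itemize}
\item If $|su|>2a$, the first gate $z$ of $\pi$ precedes $u$ and has $|zu|>a$. More than $a/\delta\ge F_0+1$
hops, all made by small stations, lead from $z$ to $u$. The new range of $z$ is at least
$\gamma a=(F_0+1)\delta$, so it replaces $F_0+1$ of these hops by one.
\item If $|su|\le2a$, take instead a path of at most $k$ hops from $s$ that ends outside $B(s,\gamma\Delta)$.
All its hops are made by small stations. Its first gate $z$ lies in $B(s,a)$, so at least
$(\gamma\Delta-a)/\delta\ge F_0+2$ hops follow $z$. Since $z\in B(u,3a)$, it now covers a net point that covers
$u$. Thus $s$ reaches $u$ within $k-(F_0+2)+2\le j-F_0$ hops.
\end{itemize}
In both cases $s$ now reaches $c$ within $h-F_0$ hops.
\end{proof}

\subsection{Making the Forests Thin}

Choose the shift $\tau$ uniformly at random. We modify a forest in rounds $\ell=1,2,4,\dots,U$, and round
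$\ell$ depends only on $\tau\bmod\ell$. For a set $X$ of stations, let
\[
\ext_\ell(X)=\ell\sum_{i=1}^d\Big(\max_{v\in X}\Big\lfloor\frac{v_i-\tau_i}{\ell}\Big\rfloor
-\min_{v\in X}\Big\lfloor\frac{v_i-\tau_i}{\ell}\Big\rfloor\Big).
\]
This is $\ell$ times the number of hyperplanes of the grid of side $\ell$ that separate $X$. It is at least
$\ell$ if $X$ meets two cells of side $\ell$, and it is always at most $d(\operatorname{diam}X+\ell)$. Also
$\ext_1(X)\le d\operatorname{diam}X$. Given $\tau\bmod\ell$, each of these hyperplanes belongs to the grid of
side $2\ell$ with probability $1/2$. So the conditional expectation of $\ext_{2\ell}(X)$ is $\ext_\ell(X)$.

In round $\ell$ our potentials are sums of terms $\ext_\ell(X)$ over sets determined by the current forest.
Their expectation does not change between rounds, and they are nonnegative. Hence \emph{the expected total drop
caused by the modifications is at most the initial potential}.

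\begin{lemma}\label{lem:thinbroadcast}
Let $\xi\le1$ be a power of $1/2$. At an expected extra cost of $O(\xi W)$, a broadcast tree can be replaced by
an $O(\xi^{-d})$-thin broadcast tree with the same root and no larger labels.
\end{lemma}
\begin{proof}
Let $X_w$ consist of a station $w$ and its children, and let the \emph{radius} of $w$ be its largest distance to
a child. Use the potential $\xi\sum_w\ext_\ell(X_w)$, which is initially $O(\xi W)$.

In round $\ell$, call $w$ \emph{active} if it is an inner parent of its cell of side $\ell$. While some cell of
side $\xi\ell$ contains $N>4d$ active stations, do the following. Let $j$ be their smallest label. Split them into
the group with label $j$ and the group with larger labels, and let $u$ and $u'$ have the largest radii in the
respective groups. Transfer all children of the first group to $u$. If the second group is nonempty, make $u'$ a
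child of $u$ with label $j+1$, and transfer all children of the second group, other than $u'$ itself, to $u'$.
Those children have labels at least $j+2$, so we again have a broadcast tree. The radii of $u$ and $u'$ grow by at
most $\sqrt d\,\xi\ell$ each, and we raise their ranges by this amount.

All $N$ stations lie in one cell of side $\ell$. Thus each $\ext_\ell(X_w)$ is a sum of $2d$ terms, which measure
how far $X_w$ extends from this cell in the $2d$ axis directions. In each direction, the new term of $u$ or $u'$ is
at most the largest old term in its group. At least $N-4d\ge1$ stations supply none of these $4d$ maxima, and each
of them had $\ext_\ell(X_w)\ge\ell$. So the potential drops by at least $\xi\ell$, while the step costs
$O(\xi\ell)$. It follows that each round terminates and that the expected total cost is $O(\xi W)$.

At the end of round $\ell$, a cell of side $\ell$ has at most $4d\xi^{-d}$ inner parents. In later rounds only
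active stations gain children, and an active station is already an inner parent of every smaller cell that
contains it. So this bound persists.
\end{proof}

The collecting forest needs a different argument, because each child pays for its own edge.

\begin{lemma}\label{lem:thincollect}
Let $\rho$ be anchored at $P$. At an expected extra cost of $O(\gamma W)$, there is a collecting forest that is
$(|P|+O(\gamma^{-d-1}))$-thin.
\end{lemma}
\begin{proof}
Start from the initial forest of Section~\ref{sec:tools}. Use the potential
$\gamma\sum_{uv}\ext_\ell(\{u,v\})$, summed over its current edges. It is initially $O(\gamma W)$. In round $\ell$,
an edge is \emph{crossing} if its ends lie in different cells of side $\ell$. Every edge that we create will be a
leader edge or will lie inside a cell of the current round. So crossing edges are always leader edges. A station is
\emph{active} if its rank is less than $\ell$ and it is the parent in a crossing edge. By~\eqref{eq:leader}, such an
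edge has length at most $\ell$.

Let $K_0=C_0\gamma^{-d-1}$, for a large constant $C_0$ depending on $d$. While some cell $Q$ of side $\ell$ contains
more than $K_0$ active stations, we perform the following step. Choose a set $A$ of at least half of them, and a
station $u\in A$ with the smallest $\lambda_0$ in $A$, such that
\begin{equation}\label{eq:R}
R(u)\le\sqrt d\,\ell+2\rho(A)/K_0 .
\end{equation}
This is possible. If at least half of the active stations of $Q$ share the smallest value of $\lambda_0$, let them
form $A$, and let $u$ minimize $R$ in $A$. Otherwise let $A$ consist of those with larger values. Then $Q$ contains a
station with smaller $\lambda_0$ than $u$, so $R(u)\le\sqrt d\,\ell$.

Consider the $N\ge K_0/2$ crossing edges with parents in $A$. By~\eqref{eq:leader}, their children have labels larger
than $\lambda_0(u)$. These children lie within distance $\ell$ of $Q$, hence in $O(\gamma^{-d})$ cells of side
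$\gamma\ell$. In each such cell, promote the leader $z$ of the cell to $u$ with parameter $\ell$. Then make $z$ the
parent of those of the $N$ children that lie in this cell, other than $z$ itself. If $z$ is one of the children, the
promotion has replaced its edge. So all $N$ edges disappear, and we again have a collecting forest.

New crossing edges have parents of rank at least $\ell$. Therefore no member of $A$ is ever active again, in this
round or a later one. The sets $A$ of different steps are thus disjoint, and every round terminates.

By~\eqref{eq:promote}, the step costs $O\big(\gamma\ell N+\gamma^{-d}(\ell+R(u))\big)$. It lowers the potential by at
least $\gamma\ell N-O\big(\gamma^{1-d}(\ell+R(u))\big)$. By~\eqref{eq:R} and $N\ge K_0/2$,
\[
\gamma^{-d}(\ell+R(u))=O\big((\gamma\ell N+\gamma\rho(A))/C_0\big).
\]
For large $C_0$, the drop is therefore at least $\gamma\ell N/2-\gamma\rho(A)$, and the cost is
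$O(\text{drop}+2\gamma\rho(A))$. Summing over all steps gives expected cost $O(\gamma W)$.

Finally, fix a cell $Q$ of side $\ell$. At the end of round $\ell$, it has at most $K_0$ inner parents of rank less than
$\ell$. The parent of an edge created later either has rank at least $\ell$, or leads a cell of side at least
$\gamma\ell$ and hence one of side exactly $\gamma\ell$. By~\eqref{eq:rank}, $Q$ contains at most $|P|+O(\gamma^{-d})$
stations of these two kinds.
\end{proof}

\subsection{The Approximation Ratio}

Start from an optimal assignment, of cost $OPT$. Lemma~\ref{lem:anchor} anchors it at a set $P$ of bounded size. Apply
Lemma~\ref{lem:thincollect}. Apply Lemma~\ref{lem:thinbroadcast} to each of the $|P|$ broadcast trees, with $\xi$ the
largest power of $1/2$ that is at most $\gamma/|P|$. Give each station the largest range that any of the forests
requires. The expected total extra cost is $O(\gamma)OPT$, so some shift achieves this bound. Lemma~\ref{lem:outer} then
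yields a certificate of bounded width and of cost $(1+O(\gamma))OPT$. Running the algorithm with $K$ equal to this bound
on the width, Lemma~\ref{lem:dp} gives our first theorem.

\begin{theorem}\label{thm:linear}
Let $\alpha=1$, and fix $d\ge1$ and $\epsilon>0$. There is a deterministic polynomial-time algorithm that, given
$S\subset\mathbb{R}^d$ and any hop bound $h$, computes a valid range assignment of cost at most $(1+\epsilon)OPT$. The
degree of the polynomial does not depend on $h$.
\end{theorem}

\section{The \HR\ Problem with Constant $h$ and Arbitrary $\alpha$}\label{sec:constant}

In this section $\alpha\ge1$ is arbitrary, and \emph{bounded} means bounded by a function of $d$, $\alpha$, $\gamma$ and
$h$. Again $W=\cost(\rho)$. The arguments of Section~\ref{sec:linear} do not carry over, since many short edges can no
longer pay for one long edge. We use the bound on $h$ instead.

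\subsection{Reducing the Number of Terminals}

\begin{lemma}\label{lem:anchorconst}
Every valid assignment can be raised, at an extra cost of $O(\gamma W)$, to an assignment anchored at a set $P$ of bounded
size, in which each tree $T_b$ has a bounded number of parents.
\end{lemma}
\begin{proof}
Let $\rho_1=(1+8\gamma)\rho$ and $\theta=\gamma^hD$. For a station $s$, let $k<h$ be the largest index with
$\beta_k(s)\le\gamma\beta_{k+1}(s)$ under $\rho$. The index $0$ qualifies. By maximality,
$\beta_{k+1}(s)\ge\gamma^{h-1}D/2$. Let $u$ have the largest range within $k$ hops of $s$. Then
$\rho(u)\ge(1-\gamma)\beta_{k+1}(s)\ge\beta_{k+1}(s)/2$. Hence $\rho(u)\ge\theta$ and $\beta_k(s)\le2\gamma\rho(u)$. By
Lemma~\ref{lem:jump}, $\ecc(u)\le h-k$ under $\rho_1$.

Let $N$ be a $\theta$-net of $S$. Its size is bounded. If $W\ge|N|D^\alpha/\gamma$, start from $\rho_1$, turn $N$ into hubs,
and take $P=\emptyset$. If $k=h-1$, then $u$ is a hub. Otherwise $u$ covers a member of $N$, which $s$ reaches within
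$k+1\le h-1$ hops.

Assume now that $W<|N|D^\alpha/\gamma$. Then only a bounded number of stations have $\rho(v)\ge\theta':=(\gamma/h)^h\theta$.
Let $P=\{b:\rho(b)\ge\theta\}$ and $\rho_2=(1+\gamma)\rho_1$. Consider a path of at most $h$ hops in $G_{\rho_1}$ that starts
at $b\in P$. Shorten it as follows. From the current station $v$, go directly to the next station $w$ of the path with
$\rho(w)\ge(\gamma/h)\rho(v)$, or to the end of the path if there is no such $w$. The skipped hops have total length at most
$\gamma\rho_1(v)$, so this is an arc of $G_{\rho_2}$. Every station that transmits on the new path has
$\rho(v)\ge\theta'$.

Let $T_b$ be a breadth-first tree from $b$ in $G_{\rho_2}$ that uses only such transmitters. It has a bounded number of
parents, and its depth $e(b)$ is at most the eccentricity of $b$ under $\rho_1$. For $s$ and $u$ as above, $u\in P$ and
$\hop(s,u)+e(u)\le h$.
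\end{proof}

\subsection{Making the Collecting Forest Thin}

\begin{lemma}\label{lem:thinconst}
Let $\rho$ be anchored at a set $P$ of bounded size, and let the shift be random. At an expected extra cost of
$O(\gamma W)$, there is a collecting forest that is $K$-thin for a bounded $K$.
\end{lemma}
\begin{proof}
Start from the initial forest. Let $\eta\le1/4$ be a power of $1/2$, fixed below, and put $\ell(w)=\rank(w)/\eta$. Call $w$
\emph{bad} if $\ell(w)\le U$ and $B(w,2\rank(w))$ meets more than one cell of side $\ell(w)$. A bad station is not a
terminal. Each station is bad with probability $O(\eta)$, and the ball of a bad station meets at most $2^d$ such cells.
By~\eqref{eq:leader}, this ball contains all children joined to $w$ by leader edges.

Process the bad stations $w$ in order of decreasing $\lambda_0$. For each cell $Q$ of side $\ell(w)$ that does not contain
$w$, let $X$ be the set of stations of $Q$ currently joined to the parent $w$ by leader edges. If $X\ne\emptyset$, let
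$v\in X$ be nearest to $w$. Take the cell containing $v$ whose side is the largest power of two not exceeding $|vw|$. It
lies inside $Q$. Let $z$ be its leader. Promote $z$ to $w$ with parameter $0$, and make $z$ the parent of
$X\setminus\{z\}$. We call these edges to $z$ \emph{local}. By~\eqref{eq:leader}, the labels in $X$ exceed $\lambda_0(w)$,
so we again have a collecting forest, and no member of $X$ remains a child of $w$. The promotion creates a leader edge only
to a station with smaller $\lambda_0$ than $w$. So a processed station never receives another leader edge.

A station $v'\in X\setminus\{z\}$ now needs range $O(|v'w|)$, and by~\eqref{eq:promote} the station $z$ needs range
$O(|vw|+R(w))$. Let $a_j$ be the sum of the $\alpha$-th powers of all ranges needed by the steps with $\lambda_0(w)=j$. Let
\[
\Xi=\sum_{w\text{ bad}}\Big(R(w)^\alpha+\sum_{v\text{ an initial child of }w}|vw|^\alpha\Big).
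\]
A leader edge removed in such a step is initial or was created by a step for a larger label. Hence
$a_j\le C(\Xi+\sum_{i>j}a_i)$, for a constant $C$ depending only on $d$ and $\alpha$. It follows that
$\sum_ja_j\le(C+1)^h\,\Xi$. The initial forest does not depend on the shift, so the expectation of $\Xi$ is $O(\eta W)$.
Taking $\eta$ to be the largest power of $1/2$ not exceeding $\gamma(C+1)^{-h}$ makes the expected extra cost $O(\gamma W)$.

It remains to count the inner parents of a cell $Q_0$ of side $\ell\le U$. At the end, if $\ell(w)\le U$, every leader edge
with parent $w$ lies inside a cell of side $\ell(w)$. So an inner parent through a leader edge has rank larger than
$\eta\ell$, and~\eqref{eq:rank} bounds their number.

Now let $z$ be an inner parent of $Q_0$ through a local edge, created when $w$ was processed, and let $v$ be as in that step.
The edge lies inside a cell of side $\ell(w)$, so again $\rank(w)>\eta\ell$. If $|vw|\ge\ell$, then $z$ leads a cell
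containing $Q_0$, so $z$ is the leader of $Q_0$. Otherwise $w$ is within distance $O(\ell)$ of $Q_0$. By~\eqref{eq:rank} the
number of such $w$ is bounded, and each accounts for at most $2^d$ stations $z$.
\end{proof}

\subsection{The Approximation Ratio}

Apply Lemma~\ref{lem:anchorconst} to an optimal assignment. Its broadcast trees have boundedly many parents, so they are
thin for every shift. For some shift, Lemma~\ref{lem:thinconst} provides a thin collecting forest at an extra cost of
$O(\gamma)OPT$. Lemma~\ref{lem:outer} turns these forests into a certificate of bounded width and of cost
$(1+O(\gamma))OPT$, and Lemma~\ref{lem:dp} gives our second theorem.

\begin{theorem}\label{thm:constant}
Fix $d\ge1$, $\alpha\ge1$, $h\ge1$ and $\epsilon>0$. There is a deterministic polynomial-time algorithm that, given
$S\subset\mathbb{R}^d$, computes a valid range assignment of cost at most $(1+\epsilon)OPT$.
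\end{theorem}

In both theorems the degree of the polynomial is very large, and we have made no attempt to reduce it. Our results do not
cover the plane when $\alpha>1$ and $h$ is part of the input.

\end{document}
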